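\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Treewidth of Outer $k$-Planar Graphs: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{outer $k$-planar} if it can be drawn with its vertices on a circle and its edges as chords, each crossed at most $k$ times. It is \emph{outer min-$k$-planar} if the limit is imposed only on one edge of each crossing pair. Pyzik [GD 2025] constructed outer $k$-planar graphs of treewidth at least $1.5k+0.5$ for all odd $k$. He also showed that outer min-$k$-planar graphs have treewidth at most $3\floor{k/2}+4$ and separation number at most $2\floor{k/2}+4$.

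We give short, self-contained proofs of these three results. The lower bound comes from three grids joined in a ring. Both upper bounds come from a single triangulation lemma, which also improves them, to $\floor{3k/2}+2$ and $k+2$. The new treewidth bound is attained for every odd $k$, and the new bound on the separation number for every even $k$.
\end{abstract}

\section{Introduction}

This paper concerns \emph{convex drawings}, in which the vertices of a graph are distinct points of a circle and the edges are chords. Given an integer $k\ge 0$, call an edge \emph{light} if it crosses at most $k$ edges, and \emph{heavy} otherwise. A graph is \emph{outer $k$-planar} if it has a convex drawing with no heavy edge, and \emph{outer min-$k$-planar} if it has one in which no two heavy edges cross.

Wood and Telle~\cite{WT} bounded the treewidth in both classes by $3k+11$. For outer $k$-planar graphs, Firman, Gutowski, Kryven, Okada and Wolff~\cite{FGKOW} lowered this to $1.5k+2$ and bounded the separation number by $k+2$. Their tool is a triangulation of the polygon spanned by the vertices in which each side of each triangle is crossed by at most $k$ edges. For outer min-$k$-planar graphs their method gave only $3k+1$ and $2k+1$.

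Pyzik~\cite{Pyzik} then determined the multiplicative constants by proving the following.
\begin{enumerate}
\item[(A)] For every odd $k\ge1$, some outer $k$-planar graph has treewidth at least $1.5k+0.5$.
\item[(B)] Outer min-$k$-planar graphs have treewidth at most $3\floor{k/2}+4$.
\item[(C)] Outer min-$k$-planar graphs have separation number at most $2\floor{k/2}+4$.
\end{enumerate}
His proof of (A) modifies a graph of Kammer and Tholey~\cite{KT} so that it can be drawn, and counts crossings for ten types of edges. His proof of (B) expands the vertices into paths, splits the crossings, and builds a tree decomposition from a pair of dual spanning trees. Statement (C) needs a further topological analysis of the intersections of adjacent bags.

\paragraph{Our contribution.}
We prove (A) with a different graph, which has three types of edges and whose treewidth is bounded by the pigeonhole principle; see Section~\ref{sec:lower}. For (B) and (C), we show that outer min-$k$-planar drawings have triangulations as good as those known for outer $k$-planar drawings. We send each crossing to a nearest vertex and read the triangulation off this map. The bounds $\floor{3k/2}+2$ on the treewidth (Section~\ref{sec:upper}) and $k+2$ on the separation number (Section~\ref{sec:sep}) then take a few lines each. They are smaller than (B) and (C) for every $k$. Adding two vertices to our lower-bound graph shows that the treewidth bound is exact for odd $k$.

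\paragraph{Related results.}
Several ingredients come from earlier work. Drawing a grid one column after another, and forming a bramble from rows and columns, both appear in~\cite{Pyzik}; the layout is also that of the stacked prisms of~\cite{FGKOW}. Brambles with three sides were studied in plane graphs by Collins and Smith~\cite{CS}.

The route from triangulations to tree decompositions and separations is due to Firman et al.~\cite{FGKOW}. We need only its unrefined form, as described in~\cite[Section~3]{RB}. From~\cite{Pyzik} we take the observation that following a light edge to its nearer end costs about $k/2$ crossings. Hickingbotham, Illingworth, Mohar and Wood~\cite{HIMW} also triangulate each face of a planarization from a vertex of least depth. Bags built from three shortest paths go back to Robertson and Seymour~\cite{RS}, and finding such paths with Sperner's lemma is familiar from~\cite{PS,DJMMUW}. Our proofs do not depend on results of these papers.

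\section{Preliminaries}

Graphs are finite and simple. A \emph{tree decomposition} of $G$ assigns a \emph{bag} $B_\tau\subseteq V(G)$ to each vertex $\tau$ of a tree $T$. The ends of each edge of $G$ must share a bag, and the bags containing any given vertex of $G$ must form a non-empty subtree of $T$. The \emph{treewidth} $\tw(G)$ is the least $w$ such that some tree decomposition has all bags of size at most $w+1$.

A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge from $A\setminus B$ to $B\setminus A$. Its \emph{order} is $|A\cap B|$. It is \emph{balanced} if neither $A\setminus B$ nor $B\setminus A$ has more than $\frac23|V(G)|$ vertices. The \emph{separation number} $\sn(G)$ is the least $a$ such that each subgraph of $G$ admits a balanced separation of order at most $a$.

A \emph{bramble} is a family of non-empty vertex sets, each inducing a connected subgraph, any two of which intersect or are joined by an edge. We use only the easy direction of the duality theorem of Seymour and Thomas~\cite{ST}.

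\begin{lemma}[Folklore]\label{lem:helly}
Given a bramble and a tree decomposition of $G$, some bag meets every member of the bramble.
\end{lemma}

\begin{proof}
The bags meeting a given member form a subtree, and any two of these subtrees intersect. Pairwise intersecting subtrees of a tree have a common vertex.
\end{proof}

Two chords \emph{cross} if their ends are distinct and alternate around the circle. This depends only on the cyclic order, so after moving the vertices slightly we may assume that each crossing point lies on exactly two edges.

\section{Lower bound on the treewidth of outer $k$-planar graphs}\label{sec:lower}

This section proves (A). We first define the graph, then bound its treewidth, and finally draw it.

Let $m\ge1$. Take three disjoint grids $X_0,X_1,X_2$, indexed modulo $3$, each with $m$ rows and $6m$ columns. The \emph{head} of a column is its vertex in the first row. For each $s$ and each $t\in\{1,\dots,3m\}$, add an edge, called a \emph{bridge}, from the head of column $t$ of $X_s$ to the head of column $6m+1-t$ of $X_{s-1}$. Let $C_{s,t}$ be the union of these two columns. We denote the resulting graph by $H_m$; see Figure~\ref{fig:H}. Each $C_{s,t}$ is connected, and it meets every row of $X_s$ and every row of $X_{s-1}$.

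\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \s in {0,1,2}{
  \draw[line width=2.5pt,gray] ({96+120*\s}:2)
     arc[start angle={96+120*\s},delta angle=108,radius=2];
  \node at ({150+120*\s}:2.5) {$X_{\s}$};
  \foreach \a in {14,32,50}{
    \draw ({90+120*\s-\a}:2) -- ({90+120*\s+\a}:2);
  }
}
\end{tikzpicture}
\caption{Schematic drawing of $H_m$. Each grid occupies an arc, and the chords are bridges.}
\label{fig:H}
\end{figure}

\begin{lemma}\label{lem:Htw}
For every $m\ge1$, $\tw(H_m)\ge 3m-1$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ consist of all sets $R\cup C_{s,t}\cup C_{s+1,t'}$, where $R$ is a row of $X_s$ and $s,t,t'$ are arbitrary. These sets are connected. Take two of them, with indices $s$ and $s'$. Modulo $3$, the pairs $\{s,s+1\}$ and $\{s',s'+1\}$ share an index $i$. The first set contains some $C_{i,t}$, and the row in the second set meets it. Thus $\mathcal B$ is a bramble.

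A set of fewer than $3m$ vertices misses one of the $3m$ disjoint rows of the three grids. For each $s$, it also misses one of the $3m$ disjoint sets $C_{s,t}$. It therefore misses a member of $\mathcal B$. By Lemma~\ref{lem:helly}, every tree decomposition has a bag of size at least $3m$.
\end{proof}

\begin{lemma}\label{lem:Hdraw}
For every $m\ge1$, the graph $H_m$ is outer $(2m-1)$-planar.
\end{lemma}

\begin{proof}
Place $X_0,X_1,X_2$ around the circle in this order. List each grid column by column, and each column from row $1$ to row $m$.
\begin{enumerate}
\item A column edge joins consecutive vertices, so it crosses nothing.
\item A row edge \emph{passes over} the $m-1$ vertices listed between its ends, and every edge crossing it has an end among them. Each of these vertices is incident with at most two row edges, and at most one of them is a head, which carries one bridge. This gives at most $2(m-1)+1$ crossings.
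\item Bridges with the same index $s$ are nested, and bridges with different indices have their ends in disjoint arcs. So a bridge crosses only row edges, each of which passes over one of its two ends. A vertex is passed over by at most one edge from each of the other $m-1$ rows of its grid. This gives at most $2m-2$ crossings.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:lower}
If $k\ge1$ is odd, then some outer $k$-planar graph has treewidth at least $1.5k+0.5$.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:Htw} and~\ref{lem:Hdraw} with $m=(k+1)/2$.
\end{proof}

The bridges have one crossing to spare. We can spend it on a heavy edge, and so match the upper bound of the next section.

\begin{theorem}\label{thm:exact}
If $k\ge1$ is odd, then some outer min-$k$-planar graph has treewidth at least $\floor{3k/2}+2$.
\end{theorem}

\begin{proof}
Start from the drawing of $H_m$ with $m=(k+1)/2$. For $s\in\{0,1\}$, insert a vertex $z_s$ between $X_{s-1}$ and $X_s$, and join it to all vertices of the two columns next to it. Regard the new edges as row edges that prolong the rows. Each of them passes over at most $m-1$ vertices of a single column, so the counts in Lemma~\ref{lem:Hdraw} remain valid. Now add the edge $z_0z_1$. No row edge passes over $z_0$ or $z_1$, so $z_0z_1$ crosses only bridges. Hence all edges other than $z_0z_1$ are light.

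Every row of the three grids has a neighbor in $\{z_0,z_1\}$, so adding this set to $\mathcal B$ gives a bramble. A bag meeting all its members contains $z_0$ or $z_1$, and at least $3m$ vertices of $H_m$. The treewidth is thus at least $3m=\floor{3k/2}+2$.
\end{proof}

\section{Upper bound on the treewidth of outer min-$k$-planar graphs}\label{sec:upper}

This section proves a stronger form of (B). Fix a convex drawing of a graph $G$ in which no two heavy edges cross, and let $v_1,\dots,v_n$ be the vertices in cyclic order, where $n\ge3$. We assume that the sides of the polygon $v_1\dots v_n$ are edges of $G$, since adding them creates no crossing. Our aim is a triangulation of this polygon whose triangles are crossed by few edges.

The \emph{nodes} of the drawing are the vertices and the crossing points. They cut the edges into \emph{segments}, which we call light or heavy according to the edge containing them. The nodes and segments form a plane graph $P$ whose inner faces are convex polygons. The \emph{depth} $d(x)$ of a node $x$ is the length of a shortest path of light segments from $x$ to a vertex of $G$. Every crossing lies on a light edge, and a light edge has at most $k+1$ segments. Walking along such an edge to its ends, we get
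\begin{equation}\label{eq:depth}
d(x)\le\ceil{k/2}\ \text{ for each node $x$},\qquad
d(x)+d(y)\le k\ \text{ for each light segment $xy$}.
\end{equation}

At each crossing $x$, choose a light segment leading to a node of depth $d(x)-1$. Of the two edges through $x$, let $e(x)$ be the one that does not contain this segment. Following the chosen segments from any node $x$ traces a path $R_x$, which ends at a vertex $r(x)$ of $G$, the \emph{root} of $x$. If $x$ is a vertex of $G$, the path is trivial and $r(x)=x$. All nodes of $R_x$ have the same root. Put
\[
E_x=\{e(y): y\text{ is a crossing on }R_x\},\qquad\text{so that}\quad |E_x|\le d(x).
\]

\begin{lemma}\label{lem:path}
Every edge of $G$ that meets $R_x$ belongs to $E_x$ or is incident with $r(x)$.
\end{lemma}

\begin{proof}
Such an edge $f$ contains a node of $R_x$; let $y$ be the last one. If $y\ne r(x)$, then $f$ does not contain the segment chosen at $y$, so $f=e(y)$.
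\end{proof}

In each inner face of $P$, pick a corner of least depth and draw all diagonals from it. Let $P^+$ be the resulting plane graph. Its inner faces are triangles, which we call \emph{cells}.

\begin{lemma}\label{lem:cell}
Let $xyz$ be a cell. Any two of the sets $E_x,E_y,E_z$ together contain at most $k$ edges, and all three together contain at most $\floor{3k/2}$.
\end{lemma}

\begin{proof}
Let $z$ be the corner picked in the face of $P$ containing the cell, so that $xy$ is a segment. This face has a corner of depth $0$, or else it has a crossing as a corner and hence a light side. By~\eqref{eq:depth}, $|E_z|\le d(z)\le\floor{k/2}$. Thus $E_x\cup E_z$ and $E_y\cup E_z$ have size at most $\ceil{k/2}+\floor{k/2}=k$.

It remains to show that $|E_x\cup E_y|\le k$. This follows from~\eqref{eq:depth} if $xy$ is light, or if $x$ or $y$ has depth $0$. Otherwise $x$ and $y$ are crossings on a heavy edge. That edge equals both $e(x)$ and $e(y)$, because chosen segments are light. So $|E_x\cup E_y|\le2\ceil{k/2}-1\le k$.
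\end{proof}

As in~\cite{FGKOW}, the sides of the triangles in a triangulation of $v_1\dots v_n$ are called \emph{links}. We say that an edge \emph{crosses a triangle} if it crosses at least one of its sides.

\begin{lemma}\label{lem:tri}
The polygon $v_1\dots v_n$ has a triangulation in which each link is crossed by at most $k$ edges of $G$, and each triangle by at most $\floor{3k/2}$ edges of $G$.
\end{lemma}

\begin{proof}
If $xy$ is an edge of $P^+$ with $r(x)\ne r(y)$, call the chord $r(x)r(y)$ a \emph{candidate}. Its ends are joined within the polygon by the path $R_x\cup xy\cup R_y$ of $P^+$. This has two consequences.
\begin{enumerate}
\item[(i)] No two candidates cross. If their four ends are distinct, then their two paths are disjoint, so the ends cannot alternate.
\item[(ii)] Every edge $f$ of $G$ that crosses $r(x)r(y)$ lies in $E_x\cup E_y$. Indeed, $f$ separates $r(x)$ from $r(y)$, so it meets the path. If it meets $xy$, then it contains $x$ or $y$. Hence it meets $R_x$ or $R_y$, and Lemma~\ref{lem:path} applies.
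\end{enumerate}
Call a triangle \emph{good} if its corners are three distinct vertices $r(x),r(y),r(z)$ for some cell $xyz$. Its sides are candidates. By (ii) and Lemma~\ref{lem:cell}, a good triangle and its sides satisfy the required bounds.

We claim that every candidate $v_iv_j$ with $j\ge i+2$ is a side of a good triangle $v_iv_\ell v_j$ with $i<\ell<j$. Color a node red if its root is $v_j$, blue if its root is among $v_{i+1},\dots,v_{j-1}$, and green otherwise. The only red--blue edge on the outer cycle of $P^+$ is $v_{j-1}v_j$, and each inner edge lies in two cells. So some cell has an odd number of red--blue sides, and therefore has corners of all three colors. Their roots are $v_j$, some $v_\ell$ with $i<\ell<j$, and some $w\notin\{v_{i+1},\dots,v_j\}$. By (i), the candidate $wv_\ell$ does not cross $v_iv_j$. Hence $w=v_i$, which proves the claim.

Apply the claim to the candidate $v_1v_n$, and then recursively to the two new sides of each triangle found. This triangulates the polygon with good triangles.
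\end{proof}

The triangulation gives the tree decomposition directly.

\begin{theorem}\label{thm:upper}
Every outer min-$k$-planar graph $G$ satisfies $\tw(G)\le\floor{3k/2}+2$. In particular, $\tw(G)\le3\floor{k/2}+3$.
\end{theorem}

\begin{proof}
We may assume that $G$ has at least three vertices. Take the triangulation from Lemma~\ref{lem:tri}, and let $T$ be the tree on its triangles in which two triangles are adjacent if they share a link. Orient the edges of $G$ arbitrarily. Let $B_\tau$ consist of the corners of $\tau$ and the tails of the edges crossing $\tau$. Then $|B_\tau|\le 3+\floor{3k/2}$.

Consider an edge $(a,b)$. If it is a link, then it crosses no triangle, and $a,b$ are corners of a common triangle. Otherwise, the triangles it crosses form a path in $T$ from a triangle with corner $a$ to a triangle with corner $b$, and the last bag on this path contains both $a$ and $b$.

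Now fix a vertex $a$. The triangles with corner $a$ form a non-empty path in $T$. The bags containing $a$ are those on this path and on the paths just described for edges with tail $a$. Each of the latter paths starts on the former, so their union is connected.
\end{proof}

\section{The separation number of outer min-$k$-planar graphs}\label{sec:sep}

To prove a stronger form of (C), we cut the same triangulation along one link.

\begin{theorem}\label{thm:sep}
Every outer min-$k$-planar graph $G$ satisfies $\sn(G)\le k+2$. In particular, $\sn(G)\le2\floor{k/2}+3$.
\end{theorem}

\begin{proof}
Subgraphs of $G$ are outer min-$k$-planar too, so one balanced separation of $G$ is all we need. Let $n=|V(G)|$. If $n\le2$, take $(V(G),V(G))$. Otherwise, take the triangulation from Lemma~\ref{lem:tri}. Each link divides the other $n-2$ vertices into two arcs, one of which may be empty. Choose a link $uv$, with arcs $I$ and $J$ where $|I|\ge|J|$, such that $a=|I|$ is as small as possible.

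Suppose that $a>2n/3$, and let $uvw$ be the triangle with $w\in I$. By symmetry, we may assume that the number $b$ of vertices of $I$ between $u$ and $w$ is at least $(a-1)/2$. The arcs of the link $uw$ then have sizes $b<a$ and $n-2-b<3a/2-2-(a-1)/2<a$, contrary to the choice of $uv$. Hence $a\le2n/3$.

Let $S$ consist of $u$, $v$, and one end of each edge crossing $uv$. Then $|S|\le k+2$, and every edge between $I$ and $J$ has an end in $S$. So $(I\cup S,J\cup S)$ is a balanced separation of order at most $k+2$.
\end{proof}

For every even $k$, Firman et al.~\cite{FGKOW} give an outer $k$-planar graph with separation number $k+2$. Thus Theorem~\ref{thm:sep} is exact for even $k$, just as Theorem~\ref{thm:upper} is exact for odd $k$ by Theorem~\ref{thm:exact}.

\end{document}
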